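\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Mat}{\operatorname{Mat}}
\let\al=\alpha
\let\eps=\epsilon
\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\newtheorem*{corA}{COROLLARY}
\numberwithin{equation}{section}

\begin{document}

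\title[Character tables and inertial indices]
{The character table does not determine\\ the inertial index of a block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct solvable groups with the same character table
and power maps in which corresponding $p$-blocks have the same abelian defect
group but different inertial indices. The two blocks have equal generalised
decomposition matrices, but there is no stable equivalence of Morita type
between them.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A recurring question in Brauer's list of problems \cite{Br63} is how much of
the $p$-local structure of a finite group $G$ can be read off its character
table. Let $B$ be a $p$-block of $G$ with defect group $D$. By the Height Zero
Theorem, whose proof was completed by Malle, Navarro, Schaeffer Fry and Tiep
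\cite{MNST} after work of Kessar--Malle \cite{KM} and Ruhstorfer \cite{Ru}, the
table decides whether $D$ is abelian. Other properties of $D$ that it detects
are studied by Sambale in \cite{Sa}.

Once $D$ is known to be abelian, the fusion system of $B$ is described by the
action on $D$ of a single $p'$-group. This is the \emph{inertial quotient}
$E=\bN_G(D,b_D)/\bC_G(D)$, where $b_D$ is a block of $\bC_G(D)$ inducing $B$.
Its order $e(B)$ is the \emph{inertial index} of $B$, and it is the next
invariant that one would like to find in the table. There is some reason to
expect it there. If $D$ is cyclic, then $e(B)$ is the number of irreducible
Brauer characters in $B$. By a theorem of Okuyama and Tsushima \cite{OT},
$e(B)=1$ precisely when all characters in $\Irr(B)$ have the same degree. If
$G$ is $p$-solvable and $B$ is principal, then $e(B)=|G:\bO_{p',p}(G)|$.
\medskip

Our main result shows that this expectation is wrong for every prime.

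\begin{thmA}
 Let $p$ be a prime and let $n>1$ be an odd integer not divisible by~$p$. Then
 there are finite solvable groups $G$ and $G^*$ with the same character table
 and the same power maps, and corresponding $p$-blocks $B$ of $G$ and $B^*$ of
 $G^*$ with isomorphic elementary abelian defect groups, such that
 $e(B^*)=n^2e(B)$.
\end{thmA}

Since $n$ is arbitrary, we obtain:

\begin{corA}
 The character table does not determine the inertial index of a block with
 abelian defect groups, not even up to a bounded factor.
\end{corA}

One might hope to recover $e(B)$ from finer numerical data, or else that the
two blocks are equivalent as algebras. Neither is the case. Let $k$ be an
algebraic closure of $\FF_p$, and let $\sigma$ be the ring automorphism of $kG$
that raises coefficients to their $p$th power. The \emph{Morita--Frobenius
number} of a block $B$ of $kG$, introduced by Kessar \cite{Ke} in connection
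with Donovan's conjecture, is the least $m\ge1$ such that $B$ and $\sigma^m(B)$
are Morita equivalent as $k$-algebras.

\begin{thmB}
 The blocks in Theorem~{\rm A} can be chosen so that the following hold.
 \begin{enumerate}[\rm(1)]
  \item $B$ and $B^*$ have the same generalised decomposition matrices and
   isomorphic centres, and all $\Ext$-groups between corresponding simple
   modules have the same dimension.
  \item There is no stable equivalence of Morita type between $B$ and $B^*$.
  \item $B$ is Morita equivalent to a principal block, and so has
   Morita--Frobenius number~$1$. The Morita--Frobenius number of $B^*$ is the
   least $m\ge1$ with $p^m\equiv\pm1\pmod n$.
 \end{enumerate}
\end{thmB}

In particular, the character table does not determine the Morita--Frobenius
number of a block, nor whether a block is Morita equivalent to a principal one.

Our groups have a normal abelian Sylow $p$-subgroup. For such groups the table
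does give a lower bound for the inertial index, and this bound is exact as soon
as there is a regular orbit.

\begin{thmC}
 Suppose that $G$ has a normal abelian Sylow $p$-subgroup $D$, and let $B$ be a
 $p$-block of $G$ with inertial quotient $E$. For a $G$-orbit $\Omega$ on
 $\Irr(D)$, let $k_\Omega(B)$ be the number of characters in $\Irr(B)$ lying
 over $\Omega$. Then
 $$e(B)\ge|\Omega|/k_\Omega(B),$$
 with equality if and only if $E$ acts semiregularly on $\Omega$. If
 $G/\bC_G(D)$ has a regular orbit on $\Irr(D)$, then the character table of $G$
 determines $e(B)$.
\end{thmC}

The first groups with the same table and power maps were found by Dade
\cite{Da}. The device of altering a commutator form in a way that fully
ramified characters cannot detect is familiar from the work of Mattarei
\cite{Ma} on the derived length. Blocks that are inequivalent to their
Frobenius twists were constructed by Benson and Kessar \cite{BK}, and Eisele
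and Livesey \cite{EL} showed that Morita--Frobenius numbers are unbounded. As
in those two papers, the relevant cocycle here is a product of linear
characters.

What we add is a way to make such an alteration move the inertia group of a
block while the whole character table stays fixed. By Theorem~C, this requires
a coprime linear group without regular orbits. We use a semilinear group with a
linear character that maps the centraliser of every element of the
corresponding affine group onto its full image.

These results are narrower in scope than the Height Zero Theorem: they mark a
limit to what the table sees beyond it. They do not decide whether the table
determines $|P:P'|$, $|\bZ(P)|$ or $|\bN_G(P)|$ for a Sylow subgroup $P$ (see
\cite{NS,NR}), since these numbers agree in our examples.

Section~\ref{sec:prelim} contains the character computation that we need and
two invariants of blocks with a normal defect group. The semilinear groups are
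introduced in Section~\ref{sec:semi}, and the groups with a common table in
Section~\ref{sec:family}. Theorems A, B and C are proved in
Section~\ref{sec:final}. The classification of finite simple groups is not
used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{sec:prelim}

We use the notation of \cite{Is} and \cite{N}. Block algebras are taken over
$k$, and all equivalences between them are $k$-linear.

We begin with a family of central extensions. Let $A$ and $Z$ be additive
abelian groups of odd order, and let $\beta\colon A\times A\to Z$ be biadditive
with $\beta(u,u)=0$ for all $u\in A$. Given a finite group $\Gamma$ and an
epimorphism $\pi\colon\Gamma\to A$, let $\Gamma_\beta$ be the set
$\Gamma\times Z$ with the product
$$(g,a)(h,b)=\bigl(gh,\;a+b+\beta(\pi(g),\pi(h))\bigr).$$
This is a central extension of $\Gamma$ by $Z$, in which
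\begin{equation}\label{eq:power}
  (g,a)^j=(g^j,ja)\qquad\text{for all }j\in\ZZ.
\end{equation}
For $\la\in\Irr(Z)$ we put
$$A_\la=\{u\in A\mid \la(\beta(u,v))=1\text{ for all }v\in A\}.$$

\begin{prop}\label{chars}
 Suppose that $\pi(\bC_\Gamma(g))=A$ for every $g\in\Gamma$. Then the
 irreducible characters of $\Gamma_\beta$ over $\la\in\Irr(Z)$ are precisely
 the functions
 $$\chi_\la(g,a)=\begin{cases}
   |A:A_\la|^{1/2}\,\chi(g)\la(a)&\text{if }\pi(g)\in A_\la,\\
   0&\text{otherwise,}\end{cases}$$
 where $\chi\in\Irr(\Gamma)$. (Different $\chi$ may give the same function.)
\end{prop}

\begin{proof}
First consider the group $A_\beta$ obtained from the identity map of $A$. In
it, conjugation by $(v,0)$ sends $(u,a)$ to $(u,a+2\beta(v,u))$. The map
$(u,a)\mapsto\la(a)$ is an $A_\beta$-invariant linear character of the normal
subgroup $\{(u,a)\mid u\in A_\la\}$. Let $\rho\in\Irr(A_\beta)$ lie over it. If
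$u\notin A_\la$, then $\la(2\beta(v,u))\ne1$ for some $v$, because $|Z|$ is
odd, and therefore $\rho(u,a)=0$. From $[\rho,\rho]=1$ we get
$\rho(1)^2=|A:A_\la|$.

Now $\chi_\la$ is the product of the inflations of $\chi$ and $\rho$ to
$\Gamma_\beta$. So it is a character, and
$$[\chi_\la,\chi_\la]
  =\frac{|A:A_\la|}{|\Gamma|}\sum_{\pi(g)\in A_\la}|\chi(g)|^2
  =\sum_{\nu\in\Irr(A/A_\la)}[\chi\nu,\chi],$$
where $\nu$ is viewed as a linear character of $\Gamma$. If $\nu\ne1$, then by
hypothesis $\nu$ is non-trivial on every centraliser. By column orthogonality,
$$\sum_{\chi\in\Irr(\Gamma)}[\chi\nu,\chi]
  =\frac1{|\Gamma|}\sum_{g\in\Gamma}\nu(g)|\bC_\Gamma(g)|
  =\frac1{|\Gamma|}\sum_{h\in\Gamma}\ \sum_{g\in\bC_\Gamma(h)}\nu(g)=0.$$
The terms on the left are non-negative, so they all vanish. Hence $\chi_\la$ is
irreducible. Finally, $\sum_\chi\chi(1)\chi_\la$ vanishes outside $Z$ and is a
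positive multiple of the induced character $\la^{\Gamma_\beta}$. So there are
no other irreducible characters over $\la$.
\end{proof}

Next, suppose that $G$ has a normal abelian Sylow $p$-subgroup $D$. Then
$\bC_G(D)=D\times M$ with $M=\bO_{p'}(G)$. The blocks of $D\times M$ correspond
to the characters in $\Irr(M)$, and each of them is covered by a unique block
of $G$, by \cite[Cor.~9.21]{N}. Thus every block $B$ of $G$ has defect group
$D$ and consists of the characters over one $G$-orbit
$\Theta\subseteq\Irr(M)$. For $\theta\in\Theta$, its inertial quotient and
inertial index are
\begin{equation}\label{eq:index}
  E=G_\theta/\bC_G(D),\qquad e(B)=|G:\bC_G(D)|/|\Theta|.
\end{equation}

In this situation the inertial index governs the growth of Hochschild
cohomology.

\begin{lem}\label{growth}
 Suppose that $G$ has a normal elementary abelian Sylow $p$-subgroup $D$ of
 order $p^d$, and let $B$ be a block of $kG$. Then
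 $$\lim_{t\to1^-}\,(1-t)^d\sum_{i\ge0}\dim\HH^i(B)\,t^i=|D|/e(B).$$
\end{lem}

\begin{proof}
Let $H$ be a complement to $D$, let $C=D\times M$, and let $b\in kM$ be the
identity of $B$. We have $\HH^*(B)\cong H^*(G,B)$, where $G$ acts by
conjugation. As a $kG$-module, $B=kCb\oplus W$, where $W$ is a direct summand
of the permutation module on $G\smallsetminus C$. For $g\notin C$, the Sylow
$p$-subgroup $\bC_D(g)$ of $\bC_G(g)$ has rank less than $d$. So by Shapiro's
lemma, $W$ does not contribute to the limit.

Since $D$ acts trivially on $kCb$, we have
$H^*(G,kCb)=(H^*(D,k)\otimes kCb)^H$. The Hilbert series of this space is
$|H|^{-1}\sum_{h\in H}\psi(h)P_h(t)$, where $\psi$ is the Brauer character of
$kCb$, and
$$P_h(t)=\prod_\xi\frac1{1-\xi t}\quad\text{if }p=2,\qquad
  P_h(t)=\prod_\xi\frac{1+\xi t}{1-\xi t^2}\quad\text{if }p>2.$$
Here $\xi$ runs over the complex lifts of the $d$ eigenvalues of $h$ on
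$\Hom(D,k)$. If $h\in M$, then $P_h(t)=(1-t)^{-d}$. Otherwise $P_h$ has a pole
of order less than $d$ at $t=1$. So the limit equals
$$\frac1{|H|}\sum_{h\in M}\psi(h)=\frac{\dim(kCb)^M}{|H:M|}
  =\frac{|D|\,|\Theta|}{|G:C|},$$
and we apply \eqref{eq:index}.
\end{proof}

To compute Morita--Frobenius numbers we need to recover a cocycle from a
twisted group algebra. We use the classical principle that a linear group
without reflections is determined by its quotient singularity (see \cite{Pr}
for the complex case).

\begin{prop}\label{morita}
 Let $E$ be a $p'$-group acting on an elementary abelian $p$-group $D$, with
 $|D:\bC_D(g)|\ge p^2$ for all $1\ne g\in E$. Let $\al,\al'\in Z^2(E,k^\times)$,
 and suppose that the twisted group algebras $k_\al[D\rtimes E]$ and
 $k_{\al'}[D\rtimes E]$ are Morita equivalent. Then there is $\tau\in\Aut(E)$
 such that $\al$ is cohomologous to $\al'\circ(\tau\times\tau)$, and
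 $|\bC_D(\tau(g))|=|\bC_D(g)|$ for all $g\in E$.
\end{prop}

\begin{proof}
(i) Let $\Lambda=k_\al[D\rtimes E]$. Its largest semisimple quotient is
$k_\al E=\Lambda\otimes_{kD}k$, and so
$\cE=\Ext^*_\Lambda(k_\al E,k_\al E)^{\rm op}$ is the crossed product of
$H^*(D,k)^{\rm op}$ and $E$ with cocycle $\al$. Choose an idempotent
$i\in k_\al E$ such that $k_\al E\,i$ contains each simple module exactly once.
Then $i$ is a full idempotent of $\cE$, and the graded algebra $i\cE i$ depends
only on the Morita equivalence class of $\Lambda$.

The quotient of $H^*(D,k)$ by its nilradical is a polynomial ring $S$, whose
space of generators is isomorphic to $\Hom(D,k)$ as a $kE$-module. The
nilradical generates a nilpotent ideal of $\cE$, with quotient the crossed
product $S*_\al E$. As $E$ acts faithfully, this quotient is a prime ring with
centre $S^E$. Hence $i(S*_\al E)i$ is the quotient of $i\cE i$ by its largest
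nilpotent ideal. Our hypothesis therefore gives an isomorphism of graded
$k$-algebras
$$i(S*_\al E)i\cong i'(S*_{\al'}E)i'.$$
On centres, it induces a graded $k$-automorphism $\gamma$ of $S^E$.

Let $\hat S$ be the power series ring obtained by completing $S$, let $L$ be
its field of fractions, and let $L_0=L^E$. Then $\gamma$ extends to the
completion $\hat S^E$ of $S^E$, and so to $L_0$. Extending scalars from $S^E$
to $L_0$, we see that $\gamma$ maps the Brauer class of the crossed product
$(L/L_0,\al)$ to that of $(L/L_0,\al')$.

\smallskip
(ii) We claim that, inside a separable closure of $L_0$, the field $L$ is the
largest finite extension that is unramified at all height one primes of
$\hat S^E$. If $1\ne g\in E$, then the ideal of $\hat S$ generated by
$(g-1)\hat S$ has height at least $2$, by hypothesis. So $g$ lies in the
inertia group of no height one prime, and $L$ has the stated property. Let $L'$
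be another such extension. Then $LL'/L$ is unramified at the height one primes
of the regular ring $\hat S$. By the Zariski--Nagata purity theorem
\cite[Exp.~X, Thm~3.1]{SGA}, the integral closure of $\hat S$ in $LL'$ is
\'etale over $\hat S$. Since $\hat S$ is complete with algebraically closed
residue field, $LL'=L$. This proves the claim.

It follows that $\gamma$ extends to an automorphism of $L$, which necessarily
stabilises $\hat S$ and normalises $E$. Put $\tau(g)=\gamma g\gamma^{-1}$. Then
$g$ and $\tau(g)$ are conjugate as $k$-linear maps of the cotangent space
$\Hom(D,k)$ of $\hat S$, whence $|\bC_D(\tau(g))|=|\bC_D(g)|$. As $\gamma$ fixes
$k$, part (i) shows that $\al$ and $\al'\circ(\tau\times\tau)$ have the same
class in $H^2(E,L^\times)$.

\smallskip
(iii) It remains to see that $H^2(E,k^\times)\to H^2(E,L^\times)$ is injective.
The residue map splits the inclusion $k^\times\to\hat S^\times$
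equivariantly. Since $\hat S$ is factorial, $L^\times/\hat S^\times$ is a
permutation $\ZZ E$-module, so its first cohomology vanishes. Hence
$H^2(E,\hat S^\times)\to H^2(E,L^\times)$ is injective as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A semilinear group without regular orbits}\label{sec:semi}

From now on, $p$ and $n$ are as in Theorem~A. Fix a power $r>1$ of $p$ with
$r\equiv1\pmod{n^2}$. Let $F=\FF_{r^n}$, let $\vhi$ be its automorphism
$v\mapsto v^r$, and let $N\colon F^\times\to\FF_r^\times$ be the norm. Choose
$\omega\in\FF_r^\times$ of order $n^2$. Then $\zeta=N(\omega)=\omega^n$ has
order $n$. We set
$$R=N^{-1}(\langle\zeta\rangle),\qquad T=R\rtimes\langle\vhi\rangle,\qquad
  X=F\rtimes T,$$
where $R$ acts on the additive group of $F$ by multiplication. The group $T$
acts faithfully on $F$, and its order $n^2(r^n-1)/(r-1)$ is prime to $p$. As
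$N$ is $\vhi$-invariant, there is a homomorphism
$$f\colon T\to\ZZ/n,\qquad f(a\vhi^j)=i-j\quad\text{where }N(a)=\zeta^i.$$
Let $K$ be its kernel. We also regard $f$ as a homomorphism on $X$.

\begin{lem}\label{semi}
 With this notation, the following hold.
 \begin{enumerate}[\rm(a)]
  \item $\omega\in\bZ(T)$ and $f(\omega)=1$.
  \item If $0\ne u\in F$, then $f$ maps the stabiliser $T_u$ isomorphically
   onto $\ZZ/n$. In particular, $F\rtimes K$ is a Frobenius group.
  \item If $1\ne x\in T$, then $|\bC_F(x)|\le|F|^{1/3}$.
  \item If $\tau\in\Aut(T)$ and $\bC_F(\tau(\vhi))\ne0$, then
   $f(\tau(\vhi))=f(\vhi)=-1$.
 \end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. The map $a\vhi^j$ fixes $u\ne0$ if and only if
$a=u/\vhi^j(u)$. This element has norm $1$, so it lies in $R$, and
$f(a\vhi^j)=-j$. This gives (b). The fixed points of this map form the set
$u\,\bC_F(\vhi^j)$, of size $r^{\gcd(j,n)}$. A proper divisor of the odd number
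$n$ is at most $n/3$, and (c) follows.

For (d), note that $T'=\{a^{r-1}\mid a\in R\}$ is cyclic. Since
$R\cap\FF_r=\langle\omega\rangle$, we have
$$|T'|=\frac{|R|}{n^2}=\frac{r^n-1}{n(r-1)}>r^{n-2}\ge r^{n/3}.$$
So $\langle\vhi\rangle$ acts faithfully on $T'$. The group $\Aut(T')$ is
abelian, and therefore $\tau(\vhi)$ and $\vhi$ induce the same automorphism of
$T'$. Thus $\tau(\vhi)=a\vhi$ for some $a\in R$. As this element fixes a
non-zero vector, $N(a)=1$.
\end{proof}

The point of the construction is the following consequence.

\begin{cor}\label{onto}
 For all $u\in F$ and $y\in T_u$ we have $f(\bC_{T_u}(y))=\ZZ/n$. Also,
 $f(\bC_X(x))=\ZZ/n$ for all $x\in X$.
\end{cor}

\begin{proof}
The first assertion follows from Lemma~\ref{semi}(a) if $u=0$, and from
Lemma~\ref{semi}(b) if $u\ne0$. Let $x\in X$ have $p$-part $u\in F$ and
$p'$-part $y$. After conjugation we may assume that $y\in T$. Then $y\in T_u$
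and $\bC_{T_u}(y)\le\bC_X(x)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups with a common character table}\label{sec:family}

\subsection{The groups}
Let $Z=\ZZ/n$, let $A=(\ZZ/n)^4$, and put
$$\Gamma=X\times X\times(\ZZ/n)^2,\qquad
  \pi(x_1,x_2,c_1,c_2)=(f(x_1),f(x_2),c_1,c_2)\in A.$$
For $0\le s<n$, define an alternating form $\beta_s\colon A\times A\to Z$ by
$$\beta_s(u,v)=(u_1v_3-u_3v_1)+(u_2v_4-u_4v_2)+s(u_3v_4-u_4v_3),$$
and let $G_s=\Gamma_{\beta_s}$. These are solvable groups on one and the same
set $\Gamma\times Z$. Each of them has the normal elementary abelian Sylow
$p$-subgroup $D=F\times F$, with complement the preimage $H_s$ of
$T\times T\times(\ZZ/n)^2$. Moreover,
$$\bC_{G_s}(D)=D\times M_s,\qquad G_s/\bC_{G_s}(D)\cong T\times T,$$
where $M_s$ is the preimage of the direct factor $(\ZZ/n)^2$ of $\Gamma$.

\begin{prop}\label{table}
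 The set $\Irr(G_s)$ of functions on $\Gamma\times Z$ is independent of $s$,
 and so are the power maps of $G_s$. For each $u\in D$, the set $\bC_{H_s}(u)$
 and the set of functions $\Irr(\bC_{H_s}(u))$ are also independent of $s$.
\end{prop}

\begin{proof}
The Gram matrix of $\beta_s$ has determinant $1$. So if $\la\in\Irr(Z)$ has
order $j$, then $A_\la=jA$ for every $s$. By Corollary~\ref{onto}, the pair
$(\Gamma,\pi)$ satisfies the hypothesis of Proposition~\ref{chars}, and the
functions listed there do not depend on $s$. For the power maps, see
\eqref{eq:power}.

If $u=(u_1,u_2)\in D$, then $\bC_{H_s}(u)$ is the preimage of the subgroup
$T_{u_1}\times T_{u_2}\times(\ZZ/n)^2$ of $\Gamma$. By Corollary~\ref{onto},
Proposition~\ref{chars} applies to this subgroup too.
\end{proof}

\subsection{The blocks}
We fix a faithful character $\la$ of $Z$.

\begin{thm}\label{blocks}
 The characters in $\Irr(G_s|\la)$ form a single $p$-block $B_s$ of $G_s$. It
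 has defect group $D$, and
 $$e(B_s)=|T|^2/\gcd(n,s)^2.$$
\end{thm}

\begin{proof}
Since $A_\la=0$, Proposition~\ref{chars} shows that every character in
$\Irr(G_s|\la)$ vanishes on $M_s\smallsetminus Z$. Its restriction to $M_s$ is
therefore a multiple of $\la^{M_s}$. By Clifford's theorem,
$\Theta=\Irr(M_s|\la)$ is a single $G_s$-orbit, and so $\Irr(G_s|\la)$ is a
block.

The group $M_s$ is the extension of $(\ZZ/n)^2$ defined by the form
$s(c_1c_2'-c_2c_1')$, whose radical has order $\gcd(n,s)^2$. We apply
Proposition~\ref{chars} to $M_s$, with the identity map in place of $\pi$. It
shows that the members of $\Theta$ correspond bijectively to the linear
characters of this radical. So $|\Theta|=\gcd(n,s)^2$, and \eqref{eq:index}
gives the formula for $e(B_s)$.
\end{proof}

Note that none of the blocks $B_s$ is principal. We now describe the algebras
$B_0$ and $B_1$. For $g=(x_1,x_2)\in X\times X$, write $f_i(g)=f(x_i)$. If
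$\eta\in k$ is an $n$th root of unity, let
$$\al_\eta(g,h)=\eta^{f_2(g)f_1(h)-f_1(g)f_2(h)},\qquad
  \Lambda_\eta=k_{\al_\eta}[X\times X].$$
Here $X\times X=D\rtimes(T\times T)$, and $\al_\eta$ is inflated from
$T\times T$. Let $\eps\in k$ be the primitive $n$th root of unity by which the
generator $1+n\ZZ$ of $Z$ acts on $B_s$.

\begin{prop}\label{algebras}
 The following hold.
 \begin{enumerate}[\rm(a)]
  \item $B_0$ has inertial quotient $K\times K$, and it is Morita equivalent to
   the group algebra $k[D\rtimes(K\times K)]$, which has only one block.
  \item $B_1$ has inertial quotient $T\times T$, and
   $B_1\cong\Mat_n(\Lambda_\eps)$.
 \end{enumerate}
\end{prop}

\begin{proof}
(a) We have $M_0=(\ZZ/n)^2\times Z$. An element of $G_0$ with image $u\in A$
fixes the character $\theta=1\times\la$ of $M_0$ if and only if $u_1=u_2=0$.
Since $\beta_0$ vanishes on pairs of such $u$, the stabiliser of $\theta$ is
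the direct product $(D\rtimes(K\times K))\times M_0$. The assertion now follows
from the Fong--Reynolds correspondence. The group $D\rtimes(K\times K)$ has
only one block because $D$ is self-centralising in it.

(b) For $g\in X\times X$, put $c(g)=(-f_2(g),f_1(g))$. The elements
$(g,c(g))$ form a subgroup of $\Gamma$. Let $Y$ be its preimage in $G_1$, so
that $G_1=YM_1$ and $Y\cap M_1=Z$. For $u=\pi(g,c(g))$ and any $v\in A$ we have
$$\beta_1(u,v)=f_2(g)v_1-f_1(g)v_2.$$
This shows that $Y$ centralises $M_1$, and that $kYb\cong\Lambda_\eps$, where
$b\in kZ$ is the identity of $B_1$. Hence
$B_1\cong kM_1b\otimes_k\Lambda_\eps$. The algebra $kM_1b$ is semisimple of
dimension $n^2$, and it has only one simple module, by the proof of
Theorem~\ref{blocks}. So it is $\Mat_n(k)$, and the inertial quotient is all of
$T\times T$.
\end{proof}

\begin{prop}\label{twists}
 The algebras $\Lambda_\eta$ and $\Lambda_{\eta'}$ are Morita equivalent if and
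 only if $\eta'=\eta^{\pm1}$.
\end{prop}

\begin{proof}
Interchanging the two copies of $X$ gives
$\Lambda_\eta\cong\Lambda_{\eta^{-1}}$. Conversely, suppose that
$\Lambda_\eta$ and $\Lambda_{\eta'}$ are Morita equivalent, and let
$E=T\times T$. By Lemma~\ref{semi}(c), we have
$|D:\bC_D(g)|\ge|F|^{2/3}\ge p^2$ for $1\ne g\in E$. Let $\tau\in\Aut(E)$ be
the automorphism given by Proposition~\ref{morita}.

By Lemma~\ref{semi}(c) again, $|\bC_D(g)|\ge|F|$ if and only if $g$ lies in
$T\times1$ or in $1\times T$. So $\tau$ preserves the union of these two
subgroups. As no group is the union of two proper subgroups, $\tau$ either
stabilises both or interchanges them. Let $g=(1,\vhi)$ and $h=(\vhi,1)$. By
Lemma~\ref{semi}(d), the elements $\tau(g)$ and $\tau(h)$ are $(1,x)$ and
$(y,1)$ in some order, where $f(x)=f(y)=-1$.

Since $g$ and $h$ commute, the quotient $\al(g,h)/\al(h,g)$ depends only on the
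cohomology class of a cocycle $\al$. It equals $\eta^2$ for $\al_\eta$, and
$(\eta')^{\pm2}$ for $\al_{\eta'}\circ(\tau\times\tau)$. As $n$ is odd, we
conclude that $\eta'=\eta^{\pm1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems A, B and C}\label{sec:final}

\subsection{Proof of Theorem A}
Take $(G,B)=(G_0,B_0)$ and $(G^*,B^*)=(G_1,B_1)$. By Proposition~\ref{table},
the two groups have the same underlying set, the same irreducible characters
and the same power maps. Characters separate conjugacy classes, so the classes
are the same too. The blocks $B$ and $B^*$ consist of the same characters and
have defect group $D$. By Theorem~\ref{blocks}, $e(B)=|T|^2/n^2$ and
$e(B^*)=|T|^2$.
\qed

\subsection{Proof of Theorem B}
We keep the same groups and blocks.

(1) Let $u\in D$. Then $\bC_{G_s}(u)=D\rtimes\bC_{H_s}(u)$, so the irreducible
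Brauer characters of $\bC_{G_s}(u)$ may be identified with the characters in
$\Irr(\bC_{H_s}(u))$. The generalised decomposition numbers at $u$ are
determined by the equations
$$\chi(uy)=\sum_{\psi\in\Irr(\bC_{H_s}(u))}d^u_{\chi\psi}\,\psi(y)
  \qquad\text{for }y\in\bC_{H_s}(u).$$
The product $uy$ does not depend on $s$, because $\pi(u)=0$. By
Proposition~\ref{table}, neither do the numbers $d^u_{\chi\psi}$. The class
multiplication constants and the block idempotents are computed from the
character table, so the centres of $B$ and $B^*$ are isomorphic.

The simple $B_s$-modules are the simple $kH_s$-modules over $\la$, and by the
case $u=1$ their Brauer characters do not depend on $s$. For two of them, $U$
and $U'$, we have
$$\Ext^i_{kG_s}(U,U')\cong\Hom_{kH_s}(U,\,H^i(D,k)\otimes U').$$
The group $H_s$ acts on $H^i(D,k)$ through $T\times T$. Hence the dimension of
this space is an inner product of characters that do not depend on $s$.

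(2) A stable equivalence of Morita type between block algebras preserves the
dimension of $\HH^i$ for all $i\ge1$ (see \cite{Po,Xi}). It therefore preserves
the limit in Lemma~\ref{growth}. But $|D|/e(B)\ne|D|/e(B^*)$.

(3) By Proposition~\ref{algebras}(a), $B$ is Morita equivalent to a principal
block. Principal blocks are fixed by $\sigma$, and the Morita--Frobenius number
is a Morita invariant, so it is $1$ for $B$. Next, $\sigma^m(B^*)$ is the block
of $G_1$ over the faithful character $\la^{p^m}$ of $Z$. By
Proposition~\ref{algebras}(b), it is Morita equivalent to
$\Lambda_{\eps^{p^m}}$. By Proposition~\ref{twists}, it is Morita equivalent to
$B^*$ if and only if $p^m\equiv\pm1\pmod n$.
\qed

\subsection{Proof of Theorem C}
Write $\bC_G(D)=D\times M$, and let $\Theta\subseteq\Irr(M)$ be the orbit under
$B$. The characters counted by $k_\Omega(B)$ are those lying over the subset
$\Omega\times\Theta$ of $\Irr(D\times M)$. By \eqref{eq:index}, the $G$-orbits
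on $\Omega\times\Theta$ correspond to the $E$-orbits on $\Omega$. There are at
least $|\Omega|/e(B)$ of these, with equality if and only if $E$ is semiregular
on $\Omega$. At least one irreducible character of $G$ lies over each orbit. In
the semiregular case exactly one does, since the inertia groups are then equal
to $D\times M$. This proves the first assertion.

The character table locates the normal subgroups $D$ and $M=\bO_{p'}(G)$, and
it gives the restrictions $\chi_D$ for $\chi\in\Irr(G)$. Two characters lie
over the same orbit $\Omega$ if and only if their restrictions to $D$ are
proportional, and then $|\Omega|=\chi(1)^2/[\chi_D,\chi_D]$. Any group with the
same table also has a normal Sylow $p$-subgroup, which is abelian because the
classes of $p$-elements have size prime to $p$. So the table shows whether
there is an orbit $\Omega$ of length $|G:D\times M|$, and if there is one, it
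gives $e(B)=|\Omega|/k_\Omega(B)$.
\qed
\medskip

We end with two comments on the examples. The group $K\times K$ acts
semiregularly on the characters of $D$ that are non-trivial on both copies of
$F$. So $B_0$ attains the lower bound of Theorem~C, while $B_1$ exceeds it by
the factor $n^2$.

Also, let $u=(u_1,u_2)\in D$ with $u_1,u_2\ne0$. By Lemma~\ref{semi}(b), the
centraliser of $u$ in the inertial quotient is trivial for $B_0$, and is
$C_n\times C_n$ for $B_1$. Hence the blocks of $\bC_{G_s}(u)$ that induce $B_s$
are nilpotent for $s=0$, by \cite{BP}, but not for $s=1$. Thus the character
table, which by \cite{OT} recognises the nilpotent blocks with abelian defect
groups, does not recognise the nilpotent subsections of such a block.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
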